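\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\coRP}{\mathsf{coRP}}
\newcommand{\coNP}{\mathsf{coNP}}

\title{Identity Testing for Roots of Unity and Radicals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cyclotomic identity testing problem (CIT) asks whether a polynomial, given by an algebraic circuit, vanishes at $\zeta_n=e^{2\pi i/n}$, where $n$ is written in binary. Balaji, Perifel, Shirmohammadi and Worrell placed it in $\BPP$ under the generalised Riemann hypothesis (GRH), and in $\coNP$. We show that CIT is in $\coRP$. We then allow the circuit to take, besides $\zeta_n$, any number of real radicals $\sqrt[d]{a}$ with $a$ and $d$ in binary. We show that this problem is in $\BPP\cap\coNP$, and that it is in $\coRP$ if the primes common to $n$ and the radicands are supplied. In particular radical identity testing, for which the previous bound was $\coNP$ under GRH, is in $\coRP$. The randomised bounds rest on the recently proved zero-free half-plane for $L$-functions, and are new even if GRH is granted. Our algorithms work modulo primes whose Frobenius acts as complex conjugation, and use a Weil pairing to fix the signs of Gauss sums.
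\end{abstract}

\section{Introduction}

Deciding whether a succinctly described algebraic number is zero is a basic task of symbolic computation. For integers given by circuits it suffices to reduce modulo a random prime~\cite{schonhage}. In a number field of exponential degree this is harder, since one must find a small residue field together with the images of the generators in it. This paper does so for all fields generated by roots of unity and radicals of rational numbers.

By an \emph{algebraic circuit} we mean a directed acyclic graph with one output, whose leaves carry a variable or the constant $1$, and whose other gates have two inputs and carry $+$, $-$ or $\times$. Its degree is unrestricted. Integer weights and leaves $x^e$, which are allowed in~\cite{BPSW}, can be simulated with polynomial overhead. All integers are written in binary. We study three problems.

In \emph{Cyclotomic Identity Testing (CIT)} we are given a circuit for $f(x)$ and a positive integer $n$, and ask whether $f(\zeta_n)=0$, where $\zeta_n=e^{2\pi i/n}$.

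In \emph{Radical Identity Testing (RIT)} we are given a circuit for $f(x_1,\ldots,x_k)$ and positive integers $a_1,d_1,\ldots,a_k,d_k$, and ask whether $f$ vanishes at the positive real numbers $\gamma_j=a_j^{1/d_j}$.

In \emph{Radical-CIT} we are given both kinds of data, and ask whether
\[ f(\zeta_n,\gamma_1,\ldots,\gamma_k)=0 . \]
This problem contains the other two. After clearing denominators it covers circuits over arbitrary complex radicals of rational numbers, and over sines and cosines of rational multiples of $\pi$.

The main theorem of Balaji, Perifel, Shirmohammadi and Worrell~\cite{BPSW} states that CIT is in $\BPP$ under GRH and in $\coNP$ unconditionally. Their use of GRH can now be removed by quoting the zero-free half-plane of~\cite{openai} (Theorem~\ref{thm:qrh} below), and we claim no credit for that. The resulting algorithm still errs on both sides. It needs an element of order exactly $n$ in a finite field, and cannot check this order without factoring $n$. Our first result strengthens both of their bounds.

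\begin{restatable}{theorem}{thmcit}\label{thm:cit}
CIT is in $\coRP$.
\end{restatable}

The case $n=1$ of CIT is equivalent to polynomial identity testing~\cite{ABKM}. Thus Theorem~\ref{thm:cit} matches the best bound known for that problem, and improving it to $\mathsf{ZPP}$ would imply new circuit lower bounds~\cite{KI}.

Our second result adds radicals. Call a prime \emph{shared} if it divides both $n$ and some $a_j$ for which $d_j$ is even.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
Radical-CIT is in $\BPP\cap\coNP$. If the list of shared primes is part of the input, then it is in $\coRP$.
\end{restatable}

The list is easy to compute when, for example, $n$ is given in factored form, or the radicands are prime, or they are coprime to $n$. Taking $n=1$ we obtain:

\begin{corollary}\label{cor:rit}
RIT is in $\coRP$.
\end{corollary}

Earlier algorithms for these problems use primes that split completely. With radicals present, such primes have exponentially small density even among the primes congruent to $1$ modulo $n$. We use instead primes $p\equiv-1$ modulo all the integers $n,a_j,d_j$. Then $\F_p\subset\F_{p^2}$ imitates $\mathbb R\subset\C$: the squares of $\F_p^*$ play the part of the positive reals, each radicand has a unique ``positive'' $d_j$-th root, and the roots of unity lie in $\F_{p^2}$.

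One difficulty remains. For a shared prime $q$, the number $\sqrt q$ is also a Gauss sum in $\zeta_n$, and the image of $\zeta_n$ must be chosen so that this sum is ``positive''. The sum can have exponentially many terms, and there can be many shared primes, none of them known to the algorithm. We show that one Weil pairing on the curve $y^2=x^3-x$ gets all these signs right at once. We do not know how to certify the order of the point used in this step without the shared primes, so whether all of Radical-CIT is in $\coRP$ remains open.

The randomised bounds depend on Theorem~\ref{thm:qrh}, which is a consequence of GRH. The $\coNP$ bound needs only classical results.

\subsection{Related work}

The complexity of CIT was raised by Cheng, Tarasov and Vyalyi~\cite{CTV}, who solved the case of sparse polynomials in polynomial time. From~\cite{BPSW} we take the norm argument for reduction modulo a prime and the idea of testing generators at small primes only. A proof of GRH for Dirichlet $L$-functions has recently been announced (see~\cite{liu}). We do not use it, and it does not affect the two-sided error in~\cite{BPSW}.

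Chen and Kao~\cite{chenkao} and Bl\"omer~\cite{blomer} tested restricted radical expressions numerically. For general circuits, Balaji, Nosan, Shirmohammadi and Worrell~\cite{BNSW} placed RIT in $\coNP$ under GRH. They obtained $\coRP$, again under GRH, for square roots of odd primes, using quadratic reciprocity to find a suitable progression of primes. We know of no earlier randomised polynomial-time algorithm for RIT in general, or for Radical-CIT.

Several of our tools are borrowed. Small non-residues and primitive roots are obtained from zero-free regions in~\cite{ankeny,shoup}, and our random shift of a hitting set is in the spirit of Lautemann~\cite{lautemann}. Treating squares modulo $p$ as positive numbers goes back to Kustaanheimo~\cite{kust}. The linear independence of real radicals is classical~\cite{mordell}. Pairing a point with its image under an endomorphism is due to Verheul~\cite{verheul}. Castryck, Houben, Vercauteren and Wesolowski~\cite{CHVW} use the invariance of such pairings up to square exponents to evaluate genus characters, by means of a discrete logarithm. We need instead to identify the square class of one such pairing in terms of Gauss sums. For this we use a product of lemniscatic division values of the kind introduced by Eisenstein (see~\cite[Chapter~8]{lemmermeyer}).

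\section{Preliminaries}

We fix an instance of Radical-CIT, with $k=0$ in the case of CIT, and write
\[ \alpha=f(\zeta_n,\gamma_1,\ldots,\gamma_k),\qquad N=\operatorname{lcm}(3,n,a_1,d_1,\ldots,a_k,d_k). \]
Let $s$ be an integer, linear in the input length and larger than a suitable absolute constant, such that the circuit has at most $s$ gates and $3n\prod_j a_jd_j\le 2^s$. A prime $p$ is \emph{admissible} if $p\equiv-1\pmod N$ and $p\le2^{17s}$. Since $p\equiv2\pmod 3$, we may represent $\F_{p^2}$ as $\Z[\zeta_3]/(p)$.

Our subroutines may \emph{abort}, in which case the whole algorithm answers `Zero'. Uniform choices from a range are made by rejection sampling, whose negligible probability of aborting we omit. Primality is tested deterministically~\cite{AKS}.

\begin{proposition}\label{prop:sample}
Let $G$ be a cyclic group of known order $m\le2^s$. Let $S$ be a set of prime divisors of $m$ that contains all those not exceeding $M$. Draw $5(s+1)$ uniform elements of $G$, return the first $g$ with $g^{m/\ell}\ne1$ for all $\ell\in S$, and abort if there is none. This aborts with probability less than $0.01$. A returned element fails to generate $G$ with probability at most $s/M$, and never fails if $S$ contains all prime divisors of $m$.
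\end{proposition}
\begin{proof}
There are at most $s$ primes $\ell\mid m$, and the events $g^{m/\ell}=1$ are independent with probabilities $1/\ell$. So each draw passes with probability at least $\prod_{t=2}^{s+1}(1-1/t)=1/(s+1)$, and all draws fail with probability at most $e^{-5}$. The last assertion is a union bound over the primes outside $S$.
\end{proof}

Our analytic input is the following result, for which a Lean formalisation is also available.

\begin{theorem}[{\cite[Theorem~1.1]{openai}}]\label{thm:qrh}
No Dirichlet $L$-function, and no $L$-function of a finite-order Hecke character of $\Q(\sqrt{-3})$, has a zero with real part greater than $7/8$.
\end{theorem}

We use it through a standard estimate. Let $\chi$ be a primitive finite-order character of $\Q$ or $\Q(\sqrt{-3})$ whose conductor has norm $Q$. Put $\delta_\chi=1$ if $\chi$ is trivial and $\delta_\chi=0$ otherwise. With $\Lambda$ the von Mangoldt function, for $x\ge2$ we have
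\begin{equation}\label{eq:psi}
\Psi(x,\chi):=\sum_{\Nm\mathfrak a\le x}\Lambda(\mathfrak a)\chi(\mathfrak a)\Bigl(1-\frac{\Nm\mathfrak a}{x}\Bigr)=\frac{\delta_\chi x}{2}+O\bigl(x^{15/16}\log 2Q\bigr),
\end{equation}
with an absolute implied constant. Indeed,
\[ \Psi(x,\chi)=\frac1{2\pi i}\int_{\Re z=2}-\frac{L'}{L}(z,\chi)\,\frac{x^z\,dz}{z(z+1)} . \]
Put $\lambda=\log(Q(|\Im z|+2))$. By~\cite[Proposition~5.7]{IK}, for $15/16\le\Re z\le2$ the function $L'/L+\delta_\chi/(z-1)$ equals $O(\lambda)$ plus a sum of $O(\lambda)$ terms $1/(z-z_0)$, with $z_0$ a zero. Each such term has modulus at most $16$ by Theorem~\ref{thm:qrh}. Moving the contour to $\Re z=15/16$ gives~\eqref{eq:psi}.

\begin{proposition}\label{prop:primes}
There are at least $2^{17s}/(36sN)$ admissible primes. A uniformly random one can be found in polynomial time, aborting with probability less than $0.01$.
\end{proposition}
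\begin{proof}
Let $X=2^{17s}$. Apply orthogonality of the characters modulo $N$ and~\eqref{eq:psi}. Passing to primitive characters costs $O(s^2)$ and discarding proper prime powers costs $O(\sqrt X)$. Hence
\[ \sum_{p\text{ admissible}}\ln p\;\ge\;\frac{X}{2\varphi(N)}-O(sX^{15/16})\;\ge\;\frac X{3N}, \]
because $X^{1/16}\ge2^{s/16}N$. As $\ln X\le12s$, the count follows. A uniform integer in $[1,X]$ congruent to $-1$ modulo $N$ is therefore prime with probability at least $1/(37s)$, and $200s$ trials suffice.
\end{proof}

\begin{proposition}\label{prop:nonres}
Let $p$ be admissible and let $\ell\ge5$ be a prime dividing $p^2-1$. Then some $\beta\in\Z[\zeta_3]$ with $\Nm\beta\le s^{17}$ and $p\nmid\beta$ is not an $\ell$-th power in $\F_{p^2}$.
\end{proposition}
\begin{proof}
A character of $\F_{p^2}^*$ of order $\ell$ is trivial on the six units of the principal ideal domain $\Z[\zeta_3]$. It therefore defines a non-trivial Hecke character $\chi$ of conductor $(p)$. Put $x=s^{17}$. If the claim fails, then $\chi(\mathfrak a)=1$ for all $\mathfrak a$ prime to $p$ of norm at most $x$, so $\Psi(x,1)-\Psi(x,\chi)=O(\log x)$. By~\eqref{eq:psi} this difference is $x/2+O(xs^{-1/16})$, a contradiction for large $s$.
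\end{proof}

Call a prime $p$ \emph{bad} if $\alpha\ne0$ and some ring homomorphism from $\Z[\alpha]$ to a field of characteristic $p$ sends $\alpha$ to $0$.

\begin{proposition}\label{prop:bad}
At most $2^{3s}$ primes are bad. In particular, a random admissible prime is bad with probability less than $0.01$.
\end{proposition}
\begin{proof}
Suppose $\alpha\neq0$. It is an algebraic integer of degree at most $n\prod_jd_j\le2^s$. The conjugates of each leaf value have modulus at most $2^s$, and each gate at most squares the current bound. So the conjugates of $\alpha$ have modulus at most $2^{s2^s}$, and the constant term $c$ of its minimal polynomial satisfies $0<|c|\le2^{s4^s}$. Since $c\in\alpha\Z[\alpha]$, every bad prime divides $c$. There are at most $s4^s\le 2^{3s}$ such primes. Now compare with Proposition~\ref{prop:primes}.
\end{proof}

Finally, a primitive $n$-th root of unity $\eta\in\F_{p^2}$ is a root of the cyclotomic polynomial $\Phi_n$. Thus $\zeta_n\mapsto\eta$ defines a ring homomorphism $\Z[\zeta_n]\to\F_{p^2}$.

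\section{A One-sided Error Algorithm for CIT}

In this section we prove Theorem~\ref{thm:cit}. We make no attempt to certify that a given root of unity is primitive. Instead we build a list in which some entry is always primitive, and usually every entry is.

\begin{proposition}\label{prop:list}
Given an admissible prime $p$ and a divisor $w$ of $n$, a randomised polynomial-time procedure either aborts or returns a list $\eta_0,\ldots,\eta_T$ of $w$-th roots of unity in $\F_{p^2}$, such that
\begin{enumerate}
\item[(i)] every returned list contains a primitive $w$-th root of unity;
\item[(ii)] with probability at least $0.98$ a list is returned and all its entries are primitive.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\beta_1,\ldots,\beta_B$ be the elements of $\Z[\zeta_3]$ of norm at most $s^{17}$ that are not divisible by $p$, so that $B=O(s^{17})$. Put $T=Bs$ and $M=100s(T+1)$. By trial division write $w=uv$, where the prime factors of $u$ are at most $M$ and those of $v$ exceed $M$.

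Since $w\mid p+1$, the field $\F_{p^2}$ contains all $w$-th roots of unity, and they can be sampled by powering a uniform element of $\F_{p^2}^*$. The factorisation of $u$ is known, so Proposition~\ref{prop:sample} either aborts or gives a root of unity $\xi$ of order exactly $u$. Choose a uniform $v$-th root of unity $h$, put $g_j=\beta_j^{(p^2-1)/v}$, and return
\[ \eta_t=\xi\,h\prod_{j=1}^Bg_j^{\,t^j}\qquad(t=0,\ldots,T). \]

For the analysis, fix an element $g$ of order $v$ and write $h=g^{c_0}$ and $g_j=g^{c_j}$. Then $\eta_t=\xi g^{F(t)}$ with $F(t)=\sum_{j=0}^Bc_jt^j$. Hence $\eta_t$ is primitive if and only if no prime $\ell\mid v$ divides $F(t)$.

For (i), fix a prime $\ell\mid v$. By Proposition~\ref{prop:nonres} some $\beta_j$ is not an $\ell$-th power, and then $\ell\nmid c_j$. So $F$ is a non-zero polynomial modulo $\ell$, whatever $h$ is. The integers $0,\ldots,T$ are distinct modulo $\ell$, so at most $B$ of them are roots. As $v$ has at most $s$ prime factors, at most $Bs=T$ of the $T+1$ entries are imprimitive.

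For (ii), each $F(t)$ is uniform modulo $v$ because $c_0$ is. Hence some entry is imprimitive with probability at most $(T+1)s/M=0.01$. Aborting adds less than $0.01$.
\end{proof}

\begin{figure}[t]
\centering
\begin{tabular}{rp{.85\textwidth}}
\hline
\multicolumn{2}{c}{\bf CIT with One-sided Error}\\
\hline
&{\bf Input:} A circuit for $f(x)$ and an integer $n$.\\
&{\bf Output:} Whether $f(\zeta_n)=0$.\\
\hline
1:&Choose a random admissible prime $p$.\\
2:&Compute $\eta_0,\ldots,\eta_T\in\F_{p^2}$ by Proposition~\ref{prop:list} with $w=n$.\\
3:&Answer `Non-Zero' if $f(\eta_t)\ne0$ for every $t$, and `Zero' otherwise.\\
\hline
\end{tabular}
\caption{The $\coRP$ algorithm for CIT}\label{fig:cit}
\end{figure}

\thmcit*
\begin{proof}
The algorithm in Figure~\ref{fig:cit} runs in polynomial time. Suppose that $f(\zeta_n)=0$. Unless the algorithm aborts, some $\eta_t$ is primitive. Then $f(\eta_t)$ is a homomorphic image of $f(\zeta_n)$, and so vanishes. The answer is therefore `Zero' on every run.

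Suppose that $f(\zeta_n)\ne0$. By Propositions~\ref{prop:primes}, \ref{prop:bad} and~\ref{prop:list}, with probability at least $0.96$ nothing aborts, $p$ is not bad, and all $\eta_t$ are primitive. In that event every $f(\eta_t)$ is non-zero, and the answer is `Non-Zero'.
\end{proof}

\section{A Randomised Polynomial-time Algorithm for Radical-CIT}

In this section we prove Theorem~\ref{thm:main}. Replacing $n$ by $8n$ and $x_0$ by $x_0^8$, we assume that $8\mid n$. This does not change the odd shared primes. In Sections~\ref{sec:rad} and~\ref{sec:orient}, $p$ is any prime congruent to $-1$ modulo $N$.

\subsection{Evaluating radicals}\label{sec:rad}

Let $H$ be the group of squares in $\F_p^*$. Since $p\equiv7\pmod8$, we have $-1\notin H$ and $2\in H$. For an odd prime $q\mid N$, quadratic reciprocity gives
\[ \Bigl(\frac qp\Bigr)=(-1)^{(q-1)/2}\Bigl(\frac pq\Bigr)=(-1)^{(q-1)/2}\Bigl(\frac{-1}q\Bigr)=1 . \]
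Thus every prime factor of $A:=a_1\cdots a_k$ lies in $H$. The order $(p-1)/2$ of $H$ is odd and hence coprime to $p+1$. It is therefore coprime to $D:=\operatorname{lcm}(d_1,\ldots,d_k)$. So $a_j$ has a unique $d_j$-th root $r_j$ in $H$, found by raising $a_j$ to the inverse of $d_j$ modulo $(p-1)/2$.

For each prime $q\mid n$, Gauss sums show that the positive number $\sqrt q$ lies in $\Z[\zeta_8,\zeta_q]\subseteq\Z[\zeta_n]$. We call a homomorphism $\tau:\Z[\zeta_n]\to\F_{p^2}$ \emph{oriented} if $\tau(\sqrt q)\in H$ for every shared prime $q$. This is the only compatibility condition needed between the root of unity and the radicals.

\begin{proposition}\label{prop:extend}
Every oriented homomorphism $\tau$ extends to a ring homomorphism $\Z[\zeta_n,\gamma_1,\ldots,\gamma_k]\to\F_{p^2}$ that sends each $\gamma_j$ to $r_j$.
\end{proposition}
\begin{proof}
Let $L=\Q(\zeta_n)$, let $\Gamma$ be the multiplicative group generated by the $\gamma_j$, and put $\Gamma_0=\Gamma\cap L$. As $p\nmid A$, the map $\tau$ extends to $R_0=\Z[\zeta_n,1/A]$. For $\gamma\in\Gamma$, the number $\gamma^D$ is a product of integer powers of the $a_j$, so it reduces to an element of $H$. Let $r(\gamma)$ be the unique $D$-th root of that element in $H$. Then $r:\Gamma\to H$ is a group homomorphism and $r(\gamma_j)=r_j$.

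We first observe that, over $\Q$ and over $L$, the minimal polynomial $\mu$ of any $\gamma\in\Gamma$ has the form $x^t-\gamma^t$. Both fields are stable under complex conjugation and $\gamma$ is real, so $\mu$ has real coefficients. Its roots have modulus $\gamma$, since $\mu$ divides $x^D-\gamma^D$. Hence $\mu(0)=\pm\gamma^t$, where $t=\deg\mu$. So $\gamma^t$ lies in the base field, and $\mu=x^t-\gamma^t$.

\emph{The maps $\tau$ and $r$ agree on $\Gamma_0$.} Let $\gamma=\prod_j\gamma_j^{e_j}\in\Gamma_0$. The field $\Q(\gamma)$ is real, and it is normal because $L/\Q$ is abelian. By the observation its degree is at most $2$, and $\gamma=u\sqrt b$ with $u$ a positive rational and $b$ a squarefree positive integer. For every prime $q$, comparing the $q$-adic valuations of $\gamma^{2D}$ gives
\[ v_q(u)+\tfrac12v_q(b)=\sum_j\frac{e_j\,v_q(a_j)}{d_j}. \]
So $u$ and $b$ involve only primes dividing $A$. If $q\mid b$, the left side has even denominator, so $q$ divides some $a_j$ with $d_j$ even. Such a $q$ also ramifies in $\Q(\sqrt b)\subseteq L$, so $q\mid n$. Thus all prime factors of $b$ are shared. It follows that $\gamma\in R_0$ and, as $\tau$ is oriented, that $\tau(\gamma)\in H$. Since $\tau(\gamma)^D=r(\gamma)^D$, we get $\tau(\gamma)=r(\gamma)$.

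\emph{Coset representatives are independent.} Let $\lambda_1,\ldots,\lambda_c$ represent the finite group $\Gamma/\Gamma_0$. By the observation, each element of $\Gamma\setminus\Gamma_0$ has trace zero from $L(\Gamma)$ to $L$. Given a relation $\sum_tb_t\lambda_t=0$ with $b_t\in L$, divide by $\lambda_t$ and take the trace to get $b_t=0$.

Consequently the ring $R_0[\Gamma]\subset\C$ is a free $R_0$-module with basis $\lambda_1,\ldots,\lambda_c$, and we can define
\[ \rho\Bigl(\sum_tb_t\lambda_t\Bigr)=\sum_t\tau(b_t)\,r(\lambda_t). \]
Because $\tau=r$ on $\Gamma_0$, we have $\rho(b\gamma)=\tau(b)r(\gamma)$ for all $b\in R_0$ and $\gamma\in\Gamma$. Hence $\rho$ is multiplicative, and it is the required extension.
\end{proof}

\subsection{Orienting a root of unity}\label{sec:orient}

Let $E$ be the elliptic curve $y^2=x^3-x$, with origin $O$, and let $m$ be an odd divisor of $n$. The ring $\Z[i]$ acts on $E(\C)$, with $i$ acting as $(x,y)\mapsto(-x,iy)$. We use three standard facts.

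\begin{enumerate}
\item[(E1)] We have $E(\C)\cong\C/\Omega\Z[i]$ for some real $\Omega>0$. The point $P_m$ corresponding to $\Omega/m$ has real coordinates, and $E[m]$ is free of rank one over $\Z[i]/(m)$ with generator $P_m$. Of the two mutually inverse conventions for the Weil pairing, one has $e_m(P_m,iP_m)=\zeta_m$ for all $m$~\cite[Exercise~1.15]{silverman2}. We use that convention over every field.

\item[(E2)] Every unit of $\Z[i]/(m)$ acts on $E[m]$ as some element of $\Gal(\Q(i,E[m])/\Q(i))$ does. This is the theory of complex multiplication~\cite[Chapter~II, \S1]{deshalit}. Indeed, $E$ has good reduction away from $2$, so the conductor $\mathfrak f$ of its Hecke character is a power of $(1+i)$. For $\beta\equiv1\pmod{\mathfrak f}$ prime to $m$, the Artin symbol of $(\beta)$ acts on $E[m]$ as $\beta$. Such $\beta$ cover all unit classes modulo $m$.

\item[(E3)] Reduction modulo a prime above $p$ is an isomorphism on $m$-torsion and respects the Weil pairing~\cite[VII.3.1]{silverman1}, \cite[\S2.8]{KM}. Over a finite field the pairing is computable in time polynomial in $\log m$ and the bit-length of field elements~\cite{miller}.
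\end{enumerate}

Put $K=\Q(\zeta_8,E[m])$, a Galois extension of $\Q$ inside $\C$. The reason for choosing this curve is that $K$ contains fourth roots as well as square roots.

\begin{proposition}\label{prop:fourth}
For every prime $q\mid m$, the real number $q^{1/4}$ lies in $K$.
\end{proposition}
\begin{proof}
We use the division polynomials $\psi_t$ of $E$~\cite[Exercise~3.7]{silverman1}. The polynomial $\psi_q\in\Z[x]$ has leading coefficient $q$, and its roots are simple and are the abscissae of the points of $E[q]\setminus\{O\}$. At the point $(0,0)$ we have $\psi_1=1$, $\psi_3=-1$, and $\psi_t=0$ for even $t$. The recurrence
\[ \psi_{2t+1}=\psi_{t+2}\psi_t^3-\psi_{t-1}\psi_{t+1}^3\qquad(t\ge2) \]
then shows by induction that $\psi_t(0)=\pm1$ for odd $t$. So the roots of $\psi_q$ have product $\pm1/q$.

The group $\{\pm1,\pm i\}$ acts freely on $E[q]\setminus\{O\}$, since $q$ is odd. The orbit of $Q$ accounts for the two roots $x(Q)$ and $-x(Q)$. With $Q$ running over orbit representatives, we get
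\[ \prod_Qx(Q)^2=\pm\frac1q . \]
Each $Q$ equals $2R$ for some $R\in E[q]\setminus\{O\}$, and the duplication formula reads
\[ x(2R)=\left(\frac{x(R)^2+1}{2y(R)}\right)^2 . \]
Hence $q$ or $-q$ is a fourth power in $K$. Since $-1=\zeta_8^4$ and $i\in K$, all fourth roots of $q$ lie in $K$.
\end{proof}

Fix $\theta\in\F_{p^2}$ with $\theta^2=-1$, and let $\iota$ be the automorphism $(x,y)\mapsto(-x,\theta y)$ of $E$ over $\F_{p^2}$.

\begin{proposition}\label{prop:orient}
Let $P\in E(\F_p)$ have order $m$. Then $\omega=e_m(P,\iota P)$ is a primitive $m$-th root of unity in $\F_{p^2}$. Moreover, the homomorphism $\Z[i,\zeta_m]\to\F_{p^2}$ given by $i\mapsto\theta$ and $\zeta_m\mapsto\omega$ sends $\sqrt q$ into $H$ for every prime $q\mid m$.
\end{proposition}
\begin{proof}
Since $\theta^p=-\theta$, the $p$-th power Frobenius fixes $P$ and negates $\iota P$. If $aP+b\iota P=O$, then also $aP-b\iota P=O$. As $m$ is odd, it divides $a$ and $b$. So $P$ and $\iota P$ form a basis of the $m$-torsion.

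Let $\mathcal O$ be the ring of integers of $K$ with $2m$ inverted, which contains the coordinates of the non-zero points of $E[m]$. Choose a ring homomorphism $\rho_0:\mathcal O\to\overline{\F}_p$. Composing it with complex conjugation if necessary, we may assume that $\rho_0(i)=\theta$. Then reduction by $\rho_0$ carries the action of $i$ to $\iota$. By (E1) and (E3), $P$ is the reduction of $\beta P_m$ for some $\beta\in\Z[i]/(m)$, and $\beta$ is a unit by the first paragraph. By (E2) some $\sigma\in\Gal(K/\Q(i))$ sends $P_m$ to $\beta P_m$. Put $\rho=\rho_0\circ\sigma$. Then $\rho(i)=\theta$, the point $P_m$ reduces under $\rho$ to $P$, and
\[ \rho(\zeta_m)=\rho\bigl(e_m(P_m,iP_m)\bigr)=e_m(P,\iota P)=\omega . \]
As $p\nmid m$, the order of $\omega$ is $m$, and $\omega\in\F_{p^2}$ because $m\mid p+1$. The homomorphism in the statement is a restriction of $\rho$.

Let $\phi\in\Gal(K/\Q)$ be a Frobenius element for $\rho$, so that $\rho(\phi z)=\rho(z)^p$ for all $z\in\mathcal O$. Reduction is injective on eighth roots of unity and on $E[m]$. Since $p\equiv-1\pmod8$ and $P$ is defined over $\F_p$, it follows that
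\[ \phi(\zeta_8)=\zeta_8^{-1},\qquad\phi(P_m)=P_m,\qquad\phi(iP_m)=-iP_m . \]
Complex conjugation satisfies the same three equations, and they determine an automorphism of $K$. So $\phi$ is complex conjugation, and $\rho$ maps every real element of $\mathcal O$ into $\F_p$. By Proposition~\ref{prop:fourth} this applies to $q^{1/4}$. Therefore $\rho(\sqrt q)=\rho(q^{1/4})^2\in H$.
\end{proof}

Suitable points $P$ are easy to sample. There is a bijection $\F_p\cup\{\infty\}\to E(\F_p)$, as in~\cite{FT}. It sends $\infty$ to $O$ and a root $x$ of $x^3-x$ to $(x,0)$. For any other $x$, exactly one of $\pm(x^3-x)$ lies in $H$; let $y\in H$ be its square root. Send $x$ to $(x,y)$ if $x^3-x\in H$, and to $(-x,-y)$ otherwise. Thus $E(\F_p)$ has order $p+1$ and can be sampled uniformly.

The odd part of $E(\F_p)$ is cyclic. Otherwise the Weil pairing would give an odd prime dividing both $p+1$ and $p-1$. Hence $E(\F_p)[m]$ is cyclic of order $m$, and multiplying a uniform point by $(p+1)/m$ gives a uniform element of it.

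\subsection{Assembling the algorithm}

Write $n=2^emw$ with $m$ and $w$ odd, where all prime factors of $m$ are shared and none of $w$ is. This needs no factoring: $m$ is the greatest common divisor of $n/2^e$ and the $s$-th power of $\prod_{d_j\text{ even}}a_j$. By Euclid's algorithm find integers $c_1,c_2,c_3$ with
\[ \frac1n=\frac{c_1}{2^e}+\frac{c_2}{m}+\frac{c_3}{w},\qquad\text{so that}\qquad\zeta_n=\zeta_{2^e}^{c_1}\,\zeta_m^{c_2}\,\zeta_w^{c_3}. \]
The algorithm is given in Figure~\ref{fig:main}.

\begin{figure}[t]
\centering
\begin{tabular}{rp{.85\textwidth}}
\hline
\multicolumn{2}{c}{\bf Radical-CIT}\\
\hline
&{\bf Input:} A circuit for $f$, an integer $n=2^emw$ with $e\ge3$, and $a_1,d_1,\ldots,a_k,d_k$.\\
&{\bf Output:} Whether $f(\zeta_n,\gamma_1,\ldots,\gamma_k)=0$.\\
\hline
1:&Choose a random admissible prime $p$ and compute $r_1,\ldots,r_k$.\\
2:&Find $\xi\in\F_{p^2}$ of order $2^e$ by Proposition~\ref{prop:sample}. If $z+z^{-1}\notin H$, where $z=\xi^{2^{e-3}}$, replace $\xi$ by $\xi^5$. Put $\theta=\xi^{2^{e-2}}$.\\
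3:&Choose $P\in E(\F_p)[m]$ by Proposition~\ref{prop:sample}. Take for $S$ all prime divisors of $m$ if they are supplied, and those up to $100s$ otherwise. Put $\omega=e_m(P,\iota P)$.\\
4:&Compute $\eta_0,\ldots,\eta_T$ by Proposition~\ref{prop:list} for the divisor $w$.\\
5:&Answer `Non-Zero' if $f(\xi^{c_1}\omega^{c_2}\eta_t^{c_3},r_1,\ldots,r_k)\ne0$ for every $t$, and `Zero' otherwise.\\
\hline
\end{tabular}
\caption{The algorithm for Radical-CIT}\label{fig:main}
\end{figure}

\thmmain*
\begin{proof}
Every line runs in polynomial time. We claim:
\begin{quote}
$(*)$ If $P$ has order $m$ and $\eta_t$ has order $w$, then the $t$-th value in Line~5 is the image of $\alpha$ under a ring homomorphism $\Z[\zeta_n,\gamma_1,\ldots,\gamma_k]\to\F_{p^2}$.
\end{quote}
The elements $\xi,\omega,\eta_t$ have the coprime orders $2^e,m,w$. So there is a homomorphism $\tau:\Z[\zeta_n]\to\F_{p^2}$ sending $\zeta_{2^e},\zeta_m,\zeta_w$ to them, and $\tau(\zeta_n)=\xi^{c_1}\omega^{c_2}\eta_t^{c_3}$. In Line~2 the element $z$ has order $8$ and satisfies $z^p=z^{-1}$, so $z+z^{-1}$ is a square root of $2$ in $\F_p$. Replacing $\xi$ by $\xi^5$ negates $z$. As $-1\notin H$, after Line~2 we have $\tau(\sqrt2)=\tau(\zeta_8+\zeta_8^{-1})\in H$. Since $\tau(i)=\theta$, Proposition~\ref{prop:orient} gives $\tau(\sqrt q)\in H$ for every odd shared prime $q$. Thus $\tau$ is oriented, and $(*)$ follows from Proposition~\ref{prop:extend}.

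Suppose that $\alpha=0$. Any returned list has a primitive entry, so by $(*)$ the answer `Non-Zero' is possible only if $P$ does not have order $m$. By Proposition~\ref{prop:sample} this has probability at most $0.01$. It is impossible when the shared primes are supplied.

Suppose that $\alpha\ne0$. By $(*)$ the answer is `Non-Zero' provided that nothing aborts, $p$ is not bad, $P$ has order $m$, and all $\eta_t$ are primitive. Lines~1 to~4 violate these conditions with probabilities at most $0.02$, $0.01$, $0.02$ and $0.02$, respectively. So the error probability is below $0.1$. This proves the $\BPP$ and $\coRP$ bounds. (A supplied list of shared primes can be checked in polynomial time.)

For the $\coNP$ bound, a certificate for $\alpha\ne0$ consists of the prime factorisation of $n$, a prime $p\equiv-1\pmod N$, and elements $\xi,P,\eta$ of orders $2^e,m,w$. The verifier checks the primes and the orders, normalises $\xi$ as in Line~2, computes $\omega$ and the $r_j$, and accepts if the value in Line~5 is non-zero at $\eta$. The proof of $(*)$ does not use the size of $p$. So no certificate is accepted when $\alpha=0$, and when $\alpha\neq0$ any prime $p\equiv-1\pmod N$ that is not bad yields one. By the quantitative form of Linnik's theorem~\cite[Corollary~18.8]{IK}, there are absolute constants $C,C'>0$ such that, for $X\ge N^C$, at least $C'X/(N^{3/2}\log X)$ primes up to $X$ are congruent to $-1$ modulo $N$. For a suitable $X=2^{O(s)}$ this exceeds the bound $2^{3s}$ of Proposition~\ref{prop:bad}. Hence a certificate of polynomial length exists, independently of Theorem~\ref{thm:qrh}.
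\end{proof}

We close with an example showing that the orientation matters. Take $n=24$, $\gamma_1=\sqrt3$ and $f=x_1-x_0^2-x_0^{22}$, so that $\alpha=\sqrt3-2\cos(\pi/6)=0$. For $p=23$ the square roots of $3$ are $7$ and $16$, and $r_1=16$. Half of the primitive $24$-th roots of unity $\nu\in\F_{p^2}$ satisfy $\nu^2+\nu^{-2}=7$, and at these $f$ takes the value $9$. On the other hand, $\psi_3=3x^4-6x^2-1$ gives $\sqrt3=2/(x(P_3)^2-1)$. The point $P=(2,11)\in E(\F_{23})$ has order $3$, and the homomorphism attached to it sends $\sqrt3$ to $2/(2^2-1)=16$, as required.

\end{document}
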